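\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\ddt{\frac{\dd}{\dd t}}
\newcommand\de{\partial}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\RR{\mathbb R}
\newcommand\sfA{\mathsf A}
\newcommand\sfE{\mathsf E}
\newcommand\sfN{\mathsf N}
\newcommand\jap[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the suppression of lift-up]{A short proof of the suppression of lift-up\\ around a stably stratified Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

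\begin{abstract}
Coti Zelati and Del Zotto showed that stable stratification suppresses the lift-up effect in the 3D Boussinesq equations linearized at the Couette flow. We give a short proof of their theorem. For arbitrary viscosity and thermal diffusivity, one combination of the streamwise velocity, the temperature and the vertical velocity solves the heat equation exactly. This fact and the energy identity replace the explicit solution of the streak system. We also show that two corrections to the original statement are necessary.

Their companion theorem on enhanced dissipation is derived from the monotonicity of a sum of two squares, with a faster rate and for a wider range of parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A fluid that is warmer at the top than at the bottom resists vertical motion, and this changes the way it responds to shear. The standard model for the competition between the two effects is the Boussinesq system
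\begin{equation}\label{eq:Bouss}
\begin{cases}
\de_t V+(V\cdot\nabla)V+\nabla P=\nu\Delta V+\mathfrak g\,T\hat y,\qquad \nabla\cdot V=0,\\
\de_t T+V\cdot\nabla T=\kappa\Delta T,
\end{cases}
\end{equation}
for a velocity $V$, a pressure $P$ and a temperature $T$. The positive constants $\nu$, $\kappa$ and $\mathfrak g$ are the viscosity, the thermal diffusivity and the gravity, and $\hat x,\hat y$ are the first two coordinate vectors. Throughout, we write
\[
\mu:=\min\{\nu,\kappa\}.
\]

\subsection{The stratified Couette flow}
Let $(x,y,z)\in\TT\times\RR\times\TT$, where $\TT=\RR/2\pi\ZZ$. For $\alpha>0$, the pair $V=y\hat x$, $T=1+\alpha y$ is a steady state of \eqref{eq:Bouss}. Perturb it by $(u,-\sqrt{\alpha/\mathfrak g}\,\theta)$ and let $\beta=\sqrt{\alpha\mathfrak g}$ be the Brunt--V\"ais\"al\"a frequency. To first order,
\begin{equation}\label{eq:lin}
\begin{cases}
\de_t u+y\de_xu+u^2\hat x+\beta\theta\hat y+\nabla(-\Delta)^{-1}(2\de_xu^2+\beta\de_y\theta)=\nu\Delta u,\qquad\nabla\cdot u=0,\\
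\de_t\theta+y\de_x\theta-\beta u^2=\kappa\Delta\theta .
\end{cases}
\end{equation}
We denote by $\varphi_0$ the average of $\varphi$ in $x$, and set $\varphi_{\neq}=\varphi-\varphi_0$. Both parts of a solution of \eqref{eq:lin} are again solutions.

\subsubsection{Streaks and lift-up}
The averaged solution $(u,\theta)_0$ is called a streak. Its streamwise velocity obeys
\[
(\de_t-\nu\Delta)u^1_0=-u^2_0 .
\]
If $\beta=0$, then $u^2_0$ solves the heat equation and the forcing is resonant, so that $u^1_0(t)=\e^{\nu t\Delta}(u^1_0(0)-tu^2_0(0))$. This growth is the lift-up effect of Ellingsen and Palm \cite{EP75}. The main result of Coti Zelati and Del Zotto \cite{CZDZ} is that it disappears for every $\beta>0$. They prove this by computing the exponential of a $4\times4$ matrix in terms of hyperbolic functions and estimating its entries.

\subsection{Main results}
We reprove both theorems of \cite{CZDZ}, with the same numbering and without using any result of that paper. The symbol $\lesssim$ always hides an absolute constant. The first theorem concerns the modes that depend on $x$.

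\begin{theorem}[Enhanced dissipation]\label{thm:ED}
Let $\beta>1/2$ and let $\nu,\kappa>0$ satisfy $\nu+\kappa<4\beta\sqrt{\nu\kappa}$. Set
\begin{equation}\label{eq:Lambda}
K_\beta:=\frac{2\beta+1}{2\beta-1},\qquad
\Lambda:=\frac{\nu+\kappa}{2}-\frac{\beta|\nu-\kappa|}{\sqrt{4\beta^2-1}}\in(0,\mu].
\end{equation}
Then solutions of \eqref{eq:lin} satisfy, for all $t\geq0$,
\begin{equation}\label{eq:ED}
\|(u^1,u^3)_{\neq}(t)\|_{L^2}+\jap t^{3/2}\|u^2_{\neq}(t)\|_{L^2}+\jap t^{1/2}\|\theta_{\neq}(t)\|_{L^2}
\lesssim K_\beta\,\e^{-\frac1{12}\Lambda t^3}\|(u,\theta)_{\neq}(0)\|_{H^3}.
\end{equation}
\end{theorem}

\begin{remark}
Squaring shows that $\nu+\kappa<4\beta\sqrt{\nu\kappa}$ is equivalent to $\Lambda>0$. In \cite[Theorem 1]{CZDZ} the decay factor is $\e^{-\lambda t^3/24}$, with $\lambda=\mu-\frac{\nu+\kappa}{4\beta}$, and the hypothesis $\max\{\nu,\kappa\}/\mu<4\beta-1$ says that $\lambda>0$. Since $\sqrt{4\beta^2-1}\geq2\beta-1$, we have
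\[
\Lambda\geq\frac{\nu+\kappa}{2}-\frac{\beta|\nu-\kappa|}{2\beta-1}=\frac{2\beta}{2\beta-1}\,\lambda .
\]
Hence Theorem \ref{thm:ED} contains that result. The condition $\beta>1/2$ is the one of Miles and Howard \cite{M61,H61}. Our condition on $\nu,\kappa$ appears in two dimensions in the work of Ren and Wei \cite{RW}.
\end{remark}

\begin{remark}
The symmetric variables in the proof are those of \cite{CZDZ}, and go back to Bianchini, Coti Zelati and Dolce \cite{BCZD}. In both papers the energy has a cross term, whose derivative leaves an error to be integrated in time. We work instead with the sum and the difference of the two variables. A classical device of Sonin, Butlewski and P\'olya \cite[\S7.31]{Sz} then gives an energy that is diagonal and decreasing. The components $u^1,u^3$ are recovered from the physical energy, so their equations are never analyzed.
\end{remark}

We now turn to the main theorem, which concerns streaks.

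\begin{theorem}[Suppression of lift-up]\label{thm:LU}
Let $\beta,\nu,\kappa>0$, and set
\[
B:=\frac1\beta+\frac{\max\{\kappa-\nu,0\}}{\beta^2}.
\]
Then solutions of \eqref{eq:lin} satisfy, for all $t\geq0$,
\begin{align}
\|(u^2,u^3,\theta)_0(t)\|_{L^2}&\leq\|\e^{\mu t\Delta}(u^2,u^3,\theta)_0(0)\|_{L^2},\label{eq:LU1}\\
\|u^1_0(t)\|_{L^2}&\leq\|\e^{\mu t\Delta}u^1_0(0)\|_{L^2}+2B\,\e^{-\mu t}\left[\|u^2_0(0)\|_{H^4}+\|\theta_0(0)\|_{H^3}\right].\label{eq:LU2}
\end{align}
If $(u,\theta)_0(0)$ has zero mean in $z$, then $\e^{\mu t\Delta}$ may be replaced by $\e^{-\mu t}$, and in particular
\begin{equation}\label{eq:LU3}
\|(u,\theta)_0(t)\|_{L^2}\lesssim(1+B)\,\e^{-\mu t}\|(u,\theta)_0(0)\|_{H^4}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:corrections}
The statement of \cite[Theorem 2]{CZDZ} has the factor $\e^{-\mu t}$ for all data, and has $1/\beta$ in place of $B$. Read literally, it fails on both counts, as we show in Section \ref{sec:sharp}. The $z$-mean does not decay exponentially, and the second term of $B$ cannot be removed. The proof in \cite{CZDZ} is consistent with this: it ends with the multiplier $\e^{\mu t\Delta}$, and its bound on the matrix entry $\mathsf m_{11}$ contains a multiple of $|\nu-\kappa|/\beta^2$. For data with zero mean in $z$, Theorem \ref{thm:LU} gives the printed bound on $u^1_0$ whenever $\kappa-\nu\lesssim\beta$. For $\kappa\leq1$, the constant in \eqref{eq:LU3} depends on $\beta$ alone, whatever the ratio $\kappa/\nu$.
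\end{remark}

\begin{remark}
The proof rests on the identity
\begin{equation}\label{eq:wphys}
(\de_t-\nu\Delta)\left(u^1_0+\frac1\beta\theta_0+\frac{\kappa-\nu}{\beta^2}\,\de_z^{-2}\Delta^2u^2_0\right)=0,
\end{equation}
valid for streaks with zero mean in $z$. The combination $v=u_0^1+\theta_0/\beta$ is known, and $\de_zv$ is a multiple of the linearized Ertel potential vorticity. For $\nu=\kappa$ it is the purely dissipative mode in the nonlinear theory of Coti Zelati, Del Zotto and Widmayer \cite{CZDZW}. Yao \cite{Y} separates potential vorticity from waves in related inviscid models.

The closest work is that of Chen and Zhang \cite{CZ}, who use $v$ for comparable $\nu$ and $\kappa$ and keep $(\kappa-\nu)\Delta\theta_0/\beta$ as a source term. When $\kappa>\nu$, inserting the energy bound for $\theta_0$ in this source costs a factor $t$ in front of $\e^{\nu t\Delta}$, and so does not give Theorem \ref{thm:LU}. The last term of \eqref{eq:wphys}, which we have not found in the literature, cancels the source.
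\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:nonzero} writes \eqref{eq:lin} in Fourier variables and proves Theorem \ref{thm:ED}. Section \ref{sec:zero} proves Theorem \ref{thm:LU} and justifies Remark \ref{rem:corrections}. It takes from Section \ref{sec:nonzero} only the notation and the system \eqref{eq:Fourier}.

\section{Analysis of the nonzero modes}\label{sec:nonzero}

\subsection{Notation and moving frame}
We write $|a,b|^2=|a|^2+|b|^2$, and similarly for longer lists. Also, $\jap t=|1,t|$ and $\|\varphi\|_{H^s}=\|(1-\Delta)^{s/2}\varphi\|_{L^2}$.

The change of coordinates $(x,y,z)\mapsto(x-yt,y,z)$ preserves $L^2$ norms and is the identity at $t=0$. Let $U,\Theta$ be the Fourier transforms of $u,\theta$ in the new coordinates, at the frequency $(k,\eta,l)\in\ZZ\times\RR\times\ZZ$. Put
\[
\xi(t)=(k,\eta-kt,l),\qquad r(t)=|\xi(t)|,\qquad p=r^2,\qquad m=|k,l| .
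\]
Then \eqref{eq:lin} becomes
\begin{equation}\label{eq:Fourier}
\begin{cases}
(\de_t+\nu p)U+U^2\hat x+\beta\Theta\hat y=\dfrac{2kU^2+\beta(\eta-kt)\Theta}{p}\,\xi,\qquad\xi\cdot U=0,\\[2mm]
(\de_t+\kappa p)\Theta=\beta U^2 .
\end{cases}
\end{equation}
In the rest of this section the frequency is fixed, with $k\neq0$, so that $1\leq m\leq r$. From $t\leq|\xi(t)-\xi(0)|\leq r(0)+r(t)$ and a direct integration, we get
\begin{equation}\label{eq:elementary}
\jap t\leq3\,r(0)\,r(t),\qquad
I(t):=\int_0^tp(s)\,\dd s\geq t\Big(\eta-\frac{kt}2\Big)^2+\frac{k^2t^3}{12}\geq\frac{t^3}{12}.
\end{equation}

\subsection{Sum and difference variables}
Since $rr'=-k(\eta-kt)$, the equation for $U^2$ reads
\[
(\de_t+\nu p)U^2=-\frac{2r'}{r}U^2-\frac{\beta m^2}{r^2}\Theta .
\]
The symmetric variables $G=r^{3/2}U^2$ and $\Gamma=mr^{1/2}\Theta$ therefore satisfy
\[
(\de_t+\nu p)G=-\omega(cG+\Gamma),\qquad(\de_t+\kappa p)\Gamma=\omega(G+c\Gamma),
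\qquad\text{where}\quad\omega=\frac{\beta m}{r},\quad c=\frac{r'}{2\beta m}.
\]
Adding and subtracting, with $Z_\pm=G\pm\Gamma$, $\sigma=\frac{\nu+\kappa}2$ and $\delta=\frac{\nu-\kappa}2$, we find
\begin{equation}\label{eq:Z}
\begin{aligned}
\de_tZ_+&=\phantom{-}\omega(1-c)Z_--p\,(\sigma Z_++\delta Z_-),\\
\de_tZ_-&=-\omega(1+c)Z_+-p\,(\sigma Z_-+\delta Z_+).
\end{aligned}
\end{equation}
The function $r$ is the length of an affine function of $t$. Hence it is convex, and $|r'|\leq|k|\leq m$. It follows that
\begin{equation}\label{eq:c}
c\ \text{ is nondecreasing}\qquad\text{and}\qquad|c|\leq\frac1{2\beta}<1 .
\end{equation}

\subsection{A decreasing energy}
We weight the two squares so that the terms with $\omega$ in \eqref{eq:Z} cancel:
\[
\sfE:=|Z_+|^2+\rho\,|Z_-|^2,\qquad\rho:=\frac{1-c}{1+c}.
\]
By \eqref{eq:c}, the weight $\rho$ is nonincreasing and takes values in $[K_\beta^{-1},K_\beta]$.

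\begin{proposition}\label{prop:GG}
Under the assumptions of Theorem \ref{thm:ED}, for all $t\geq0$,
\[
|G(t),\Gamma(t)|\leq K_\beta\,\e^{-\Lambda I(t)}\,|G(0),\Gamma(0)| .
\]
\end{proposition}

\begin{proof}
From \eqref{eq:Z},
\[
\ddt\sfE=\rho'|Z_-|^2-2\sigma p\,\sfE-2\delta p\,(1+\rho)\Re(Z_+\overline{Z_-}).
\]
We have $\rho'\leq0$, $2|Z_+||Z_-|\leq\sfE/\sqrt\rho$ and $(1+\rho)/\sqrt\rho=2/\sqrt{1-c^2}$. Therefore
\[
\ddt\sfE\leq-2\Big(\sigma-\frac{|\delta|}{\sqrt{1-c^2}}\Big)p\,\sfE\leq-2\Lambda p\,\sfE .
\]
To conclude, integrate and use $2K_\beta^{-1}|G,\Gamma|^2\leq\sfE\leq2K_\beta|G,\Gamma|^2$.
\end{proof}

\begin{remark}
Up to normalization and sign conventions, $\sfE$ is the functional of \cite{BCZD,CZDZ} divided by $1+c$. This division is what gives the error term a sign.
\end{remark}

\subsection{Proof of Theorem \ref{thm:ED}}
Let $\sfN=|U,\Theta|$, so that $|G(0),\Gamma(0)|\leq r(0)^{3/2}\sfN(0)$. Proposition \ref{prop:GG} and the first bound in \eqref{eq:elementary} give
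\begin{equation}\label{eq:U2Theta}
\jap t^{3/2}|U^2(t)|+\jap t^{1/2}|\Theta(t)|\lesssim K_\beta\,\e^{-\Lambda I(t)}r(0)^3\,\sfN(0).
\end{equation}
Now pair \eqref{eq:Fourier} with $(U,\Theta)$. The pressure term is orthogonal to $U$ and the buoyancy terms cancel, which leaves
\[
\frac12\ddt\sfN^2+\nu p|U|^2+\kappa p|\Theta|^2=-\Re(U^2\overline{U^1}).
\]
A nonzero solution of a linear ODE never vanishes, so we may divide by $\sfN$. As $\Lambda\leq\mu$, we obtain $\sfN'+\Lambda p\,\sfN\leq|U^2|$. Since $\jap t^{-3/2}$ is integrable, \eqref{eq:U2Theta} yields
\begin{equation}\label{eq:N}
\e^{\Lambda I(t)}\sfN(t)\leq\sfN(0)+\int_0^t\e^{\Lambda I(s)}|U^2(s)|\,\dd s\lesssim K_\beta\,r(0)^3\,\sfN(0).
\end{equation}
Estimate \eqref{eq:ED} follows from \eqref{eq:U2Theta}, \eqref{eq:N}, the bound $I(t)\geq t^3/12$ and Plancherel's theorem. \qed

\section{Analysis of the zero modes}\label{sec:zero}
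Let $k=0$ and $(\eta,l)\neq(0,0)$. Now $p=\eta^2+l^2$ is constant in time, and \eqref{eq:Fourier} reduces to
\begin{equation}\label{eq:zero}
\begin{aligned}
(\de_t+\nu p)U^1&=-U^2,&\qquad(\de_t+\nu p)U^2&=-\frac{\beta l^2}{p}\Theta,\\
(\de_t+\kappa p)\Theta&=\beta U^2,&(\de_t+\nu p)U^3&=\frac{\beta\eta l}{p}\Theta,
\end{aligned}
\end{equation}
together with $\eta U^2+lU^3=0$.

\subsection{Proof of Theorem \ref{thm:LU}}
Let $\sfA=|U^2,U^3,\Theta|$. By \eqref{eq:zero} and incompressibility,
\[
\frac12\ddt\sfA^2+\nu p|U^2,U^3|^2+\kappa p|\Theta|^2=\frac{\beta\eta}{p}\Re\left[\overline\Theta\,(\eta U^2+lU^3)\right]=0 .
\]
Hence
\begin{equation}\label{eq:A}
\sfA(t)\leq\e^{-\mu pt}\sfA(0),
\end{equation}
which gives \eqref{eq:LU1}.

It remains to bound $U^1$. If $l=0$, then $U^2=0$ and $U^1(t)=\e^{-\nu pt}U^1(0)$. Let $l\neq0$, so that $p\geq l^2\geq1$ and $\sfA^2=p\,l^{-2}|U^2|^2+|\Theta|^2$. The equations for $U^1$ and $\Theta$, followed by the one for $U^2$, give
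\begin{equation}\label{eq:key}
(\de_t+\nu p)\Big(U^1+\frac\Theta\beta\Big)=\frac{(\nu-\kappa)p}{\beta}\,\Theta=\frac{(\kappa-\nu)p^2}{\beta^2l^2}\,(\de_t+\nu p)U^2 .
\end{equation}
This is \eqref{eq:wphys}. In other words,
\begin{equation}\label{eq:W}
W:=U^1+\frac\Theta\beta-\frac{(\kappa-\nu)p^2}{\beta^2l^2}U^2\qquad\text{satisfies}\qquad W(t)=\e^{-\nu pt}W(0).
\end{equation}
At every time we have $|W-U^1|\leq b\,p^{3/2}\sfA$, with $b=\beta^{-1}+|\kappa-\nu|\beta^{-2}$. So \eqref{eq:A} and \eqref{eq:W} imply
\begin{equation}\label{eq:U1}
|U^1(t)|\leq\e^{-\mu pt}\left[|U^1(0)|+2b\,p^{3/2}\sfA(0)\right].
\end{equation}

For $\kappa\geq\nu$ we have $b=B$. For $\kappa<\nu$, the bound \eqref{eq:U1} also holds with $B=1/\beta$ in place of $b$. Indeed, integrating the first equality in \eqref{eq:key} and using \eqref{eq:A},
\[
\Big|U^1(t)+\frac{\Theta(t)}\beta\Big|\leq\e^{-\nu pt}\Big|U^1(0)+\frac{\Theta(0)}\beta\Big|+\frac{\e^{-\kappa pt}-\e^{-\nu pt}}{\beta}\sfA(0)
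\leq\e^{-\mu pt}\Big[|U^1(0)|+\frac{\sfA(0)}\beta\Big],
\]
while $|\Theta(t)|\leq\e^{-\mu pt}\sfA(0)$.

Finally, for $l\neq0$ we have $p^{3/2}\sfA(0)\leq p^2|U^2(0)|+p^{3/2}|\Theta(0)|$ and $\e^{-\mu pt}\leq\e^{-\mu t}$. Plancherel's theorem now gives \eqref{eq:LU2}. Data with zero mean in $z$ contain only modes with $l\neq0$, which proves the last assertion. \qed

\subsection{The two corrections are necessary}\label{sec:sharp}
This subsection justifies Remark \ref{rem:corrections}, and is not used in the proofs above.

First, $u=(\e^{\nu t\de_y^2}f)(y)\,\hat x$ and $\theta=0$ solve \eqref{eq:lin}. For $f(y)=\e^{-y^2}$, the $L^2$ norm of $u$ is a constant times $(1+4\nu t)^{-1/4}$. So exponential decay does not hold for general data with nonzero mean in $z$.

Second, let $\kappa>\nu$, and suppose that
\begin{equation}\label{eq:hyp}
\|u^1_0(t)\|_{L^2}\leq C\,\e^{-\nu t}\|u^2_0(0)\|_{H^4}\qquad\text{for all }t\geq0,
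\end{equation}
for all data $u(0)=(0,f(y)\cos z,-f'(y)\sin z)$, $\theta(0)=0$, with $f$ a Schwartz function. For such data $U^1(t)=M(t,\eta)U^2(0)$ at $l=\pm1$, where $M$ is continuous. Concentrating $\hat f$ at $\eta=0$ in \eqref{eq:hyp} gives $\e^{\nu t}|M(t,0)|\leq4C$ for every $t$.

At $(\eta,l)=(0,1)$, the pair $\e^{\nu t}(U^2,\Theta)$ solves the linear system with matrix
\[
\begin{pmatrix}0&-\beta\\ \beta&\nu-\kappa\end{pmatrix}.
\]
This matrix has negative trace and positive determinant, so the pair tends to zero as $t\to\infty$. By \eqref{eq:W}, $\e^{\nu t}U^1(t)\to W(0)=-(\kappa-\nu)\beta^{-2}U^2(0)$. We conclude that
\[
C\geq\frac{\kappa-\nu}{4\beta^2}.
\]
Thus the second term of $B$ is optimal up to an absolute constant. In particular, for fixed $\kappa>\nu$, no bound of order $1/\beta$ can hold as $\beta\to0$.

\end{document}
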